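\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\D{\mathbb D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\Box$\vspace{.1in}}

\begin{document}
\sffamily

\title{The size of Wiman-Valiron discs for functions meromorphic in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For functions meromorphic in the unit disc with a direct tract, Wiman-Valiron estimates are proved with no exceptional set, on discs determined by a second difference of the logarithm of the maximum modulus. These discs are best possible for every prescribed growth. The results lead to explicit radii, valid outside a set of finite logarithmic measure and governed by a necessary and sufficient integral condition, which improve those of Langley and Rossi. For higher order logarithmic derivatives the hypothesis of positive order is replaced by a sharp condition.
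\end{abstract}

\section{Introduction}

\noindent
The Wiman-Valiron theory \cite{Hayman} shows that a transcendental entire function $f$ resembles a monomial near to points of maximum modulus. If $N(r)$ is the central index, $|z_r|=r$ and $|f(z_r)|=M(r,f)$, then
$$
f(z)\sim f(z_r)\left(\frac z{z_r}\right)^{N(r)},\qquad \frac{f^{(q)}(z)}{f(z)}\sim\left(\frac{N(r)}z\right)^q
$$
on a small disc about $z_r$, as $r\to\infty$ outside a set of finite logarithmic measure. Macintyre \cite{Mac} obtained such results with $N(r)$ replaced by $a(r)=d\log M(r,f)/d\log r$, and Bergweiler, Rippon and Stallard \cite{BRS} extended them to meromorphic functions with a direct tract. The size of the discs in the plane was then settled by Bergweiler \cite{Berg}: under regularity assumptions on $\psi$, the radius $r/\sqrt{\psi(a(r))}$ is always permissible if $\int^\infty dt/\psi(t)$ converges, but not if it diverges.

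In the unit disc $\D$, Fenton and Rossi \cite{FR} used power series to treat analytic functions of positive order; see also their later paper \cite{FR2}, which draws on \cite{BRS} instead. Langley and Rossi \cite{LR} proved an analogue of the theorem of \cite{BRS} with no restriction on growth. The aim of the present paper is to find the best possible form of their result. Some notation is required first.

Let $f$ be meromorphic in $\D$ with a \textit{direct tract} $U$, that is, a component of $\{z:|f(z)|>R\}$, where $0<R<\infty$, on which $f$ is analytic and unbounded. As in \cite{Lan}, a union of pole-free components would serve equally well. Put $v=\log|f/R|$ on $U$ and $v=0$ on $\D\setminus U$. Then $v$ is continuous and subharmonic. Write
\begin{equation}\label{Bdef}
B(r)=\max_{|z|=r}v(z),\qquad a(r)=\frac{dB(r)}{d\log r},
\end{equation}
where derivatives of convex functions are always taken from the right, and let $z_r$ be any point with $|z_r|=r$ and $v(z_r)=B(r)$. The \textit{order} is the upper limit of $\log B(r)/\log(1/(1-r))$ as $r\to1-$, and the \textit{logarithmic measure} of $E\subseteq(0,1)$ is $\int_Edr/(1-r)$. The relations to be studied, all understood to be uniform in $z$, are
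\begin{eqnarray}
f(z)&\sim&f(z_r)\left(\frac z{z_r}\right)^{a(r)},\label{W0}\\
\frac{f'(z)}{f(z)}&\sim&\frac{a(r)}z,\label{W1}\\
\frac{f^{(q)}(z)}{f(z)}&\sim&\left(\frac{a(r)}z\right)^q\qquad(q\ge2).\label{Wq}
\end{eqnarray}
By \cite[Theorem 1.1]{LR}, if $0<\beta\le1/2$ and $\delta>0$ then (\ref{W0}) and (\ref{W1}) hold for
\begin{equation}\label{LRrad}
|z-z_r|<\frac1{2048}\min\left\{\frac{1-r}{2a(r)^\beta(\log a(r))^{1+\delta}},\ \frac1{a(r)^{1-\beta}(\log a(r))^{1+\delta}}\right\}
\end{equation}
as $r\to1-$ outside a set of finite logarithmic measure. For positive order and suitable $\beta$, \cite[Theorem 1.2]{LR} adds (\ref{Wq}) on certain intervals in which $(1-r)a(r)\ge a(r)^{2\beta}$.

For a convex function $\Phi$ on $(-\infty,0)$ define
\begin{equation}\label{sigdef}
\begin{split}
\Delta_\Phi(s,h)&=\Phi(s+h)+\Phi(s-h)-2\Phi(s),\\
\sigma_\Phi(s)&=\max\{h\in(0,|s|/2]:\ \Delta_\Phi(s,h)\le1\}.
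\end{split}
\end{equation}
Call $\Phi$ a \textit{growth function} if it is also non-negative and non-decreasing, with $\Phi(s)\to\infty$ as $s\to0-$. In particular $\Phi(s)=B(e^s)$ is a growth function, and for this choice write $\sigma(r)=\sigma_\Phi(\log r)$. The first theorem involves no exceptional set, and applies also at points where $|f|$ falls short of its maximum.

\begin{thm}\label{thm1}
Let $f$ be meromorphic in $\D$ with a direct tract $U$. Suppose that $3/4\le|\zeta|=r<1$, that $B(r)>20$ and that $\lambda=B(r)-v(\zeta)\le B(r)/20$. Set $\tau=e^{-\lambda}\sigma(r)$. Then the disc $D(\zeta,\tau/100)$ lies in $U$, and on this disc
\begin{equation}\label{est0}
\left|\log\frac{f(z)}{f(\zeta)}-a(r)\log\frac z\zeta\right|\le C\,\frac{|z-\zeta|}\tau
\end{equation}
and
\begin{equation}\label{estq}
\left|\frac{z^qf^{(q)}(z)}{f(z)}-a(r)^q\right|\le\frac{C_q}\tau\left(a(r)+\frac1\tau\right)^{q-1}\qquad(q\ge1).
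\end{equation}
Here the logarithms vanish at $\zeta$, the constant $C$ is absolute, and $C_q$ depends only on $q$.
\end{thm}

Thus (\ref{W0}) holds on every disc about $z_r$ of radius $o(\sigma(r))$, while (\ref{W1}) and (\ref{Wq}) hold on $D(z_r,\sigma(r)/100)$ whenever $a(r)\sigma(r)\to\infty$. For example, $f(z)=(1-z)^{-\gamma}$ with $\gamma>0$ has $\sigma(r)\asymp1-r$, whereas the radius in (\ref{LRrad}) is $o((1-r)^{1+\beta})$. The next theorem shows that the conditions just found for (\ref{W0}) and (\ref{Wq}) cannot be weakened, whatever the growth and whatever the set of radii.

\begin{thm}\label{thm2}
Let $\Phi$ be a growth function, and let $\mathcal F(\Phi)$ be the class of functions meromorphic in $\D$ with a direct tract for which $B(r)=\Phi(\log r)+O(1)$ as $r\to1-$. Let $G\subseteq(0,1)$ have supremum $1$, and let $\varepsilon$ be any positive function on $G$. Then the following hold, the limits in (i) and (ii) being taken as $r\to1-$ in $G$.
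\begin{enumerate}
\item[(i)] Every $f\in\mathcal F(\Phi)$ satisfies (\ref{W0}) on $D(z_r,\varepsilon(r))$ if and only if $\varepsilon(r)=o(\sigma_\Phi(\log r))$.
\item[(ii)] Every $f\in\mathcal F(\Phi)$ satisfies (\ref{Wq}) at $z_r$, for each $q\ge2$, if and only if $\Phi'(\log r)\,\sigma_\Phi(\log r)\to\infty$.
\item[(iii)] There is an analytic function $f_0\in\mathcal F(\Phi)$, with non-negative Taylor coefficients, which has a zero in $D(z,1000\,\sigma_\Phi(\log|z|))$ for every $z\in\D$ with $|z|$ close to $1$.
\end{enumerate}
\end{thm}

To obtain explicit radii, let $\ell:(0,\infty)\to[1,\infty)$ be non-decreasing, put $Q(r)=B(r)+a(r)\log(1/r)$, and set
\begin{equation}\label{epsdef}
\varepsilon(r)=\min\left\{\frac{1-r}{\ell(a(r))},\ \sqrt{\frac{1-r}{a(r)\,\ell(a(r))}}\,\right\},\qquad
\varepsilon^*(r)=\frac{1-r}{\sqrt{Q(r)\,\ell(Q(r))}}.
\end{equation}
The idea of applying a growth lemma to the non-decreasing function $Q$ is due to Maci\'a \cite{Macia}, who used it to compare the maximum modulus with the maximum term.

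\begin{thm}\label{thm3}
Let $f$ be meromorphic in $\D$ with a direct tract, and assume that
\begin{equation}\label{conv}
\int_1^\infty\frac{dt}{t\,\ell(t)}<\infty.
\end{equation}
Then there exists a set $E$ of finite logarithmic measure such that, as $r\to1-$ outside $E$, the relations (\ref{W0}) and (\ref{W1}) hold on $D(z_r,\varepsilon(r))$, and (\ref{W0}) holds on $D(z_r,\varepsilon^*(r))$. If $r$ is further restricted so that $(1-r)a(r)\ge\ell(a(r))$, then (\ref{W1}) and (\ref{Wq}) hold on both discs, for every $q$.
\end{thm}

Take $\ell(t)=(\log t)^{1+\delta}$ for large $t$. The minimum in (\ref{LRrad}) is at most the geometric mean of its two entries, and so $\varepsilon(r)$ exceeds the radius in (\ref{LRrad}) by a factor of at least $\min\{a(r)^\beta,(\log a(r))^{(1+\delta)/2}\}$, which tends to infinity. Hence Theorem \ref{thm3} improves both main theorems of \cite{LR}, for every $f$ and every $\beta$. The radius $\varepsilon^*(r)$ is of most interest when $f$ grows slowly. Condition (\ref{conv}) is necessary in each case.

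\begin{thm}\label{thm4}
Assume that the integral in (\ref{conv}) diverges. For each of the following assertions there exist an unbounded analytic function $f$ on $\D$ and a set $G$ of infinite logarithmic measure such that the assertion holds for $r\in G$.
\begin{enumerate}
\item[(i)] The disc $D(z_r,\varepsilon(r))$ contains a zero of $f$. Here $f$ may have any prescribed order $\rho\in[0,\infty]$.
\item[(ii)] The disc $D(z_r,\varepsilon^*(r))$ contains a zero of $f$. Here $B(r)$ may tend to infinity arbitrarily slowly.
\item[(iii)] The inequality $(1-r)a(r)\le a(r)^{-1/4}$ holds, and $D(z_r,\varepsilon(r))$ contains a point $z$ at which $zf'(z)/f(z)\sim-a(r)$ as $r\to1-$ in $G$.
\end{enumerate}
\end{thm}

In (iii) the minimum in (\ref{epsdef}) is given by its first entry, and the example shows that this entry is needed for (\ref{W1}). Finally, positive order is not required for (\ref{Wq}). The density of a set $G$ will mean the limit as $r\to1-$ of the linear measure of $G\cap[r,1)$ divided by $1-r$, and upper density is defined similarly.

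\begin{thm}\label{thm5}
Let $f$ be meromorphic in $\D$ with a direct tract, and assume that
\begin{equation}\label{limsup}
\limsup_{r\to1-}\,(1-r)a(r)=\infty.
\end{equation}
Then there exists a set $G$, of upper density $1$ and infinite logarithmic measure, such that $a(r)\sigma(r)\to\infty$ as $r\to1-$ in $G$. Consequently (\ref{W1}) and (\ref{Wq}) hold on $D(z_r,\sigma(r)/100)$, for every $q$, as $r\to1-$ in $G$. The set $G$ may be chosen with density $1$ if $(1-r)a(r)\to\infty$, and with complement of finite logarithmic measure if
\begin{equation}\label{aint}
\int^1\frac{dr}{(1-r)^2a(r)}<\infty.
\end{equation}
\end{thm}

Note that (\ref{limsup}) holds unless $B(r)=O(\log(1/(1-r)))$. Both (\ref{limsup}) and (\ref{aint}) will be shown in Section \ref{slow} to be sharp. For analytic functions in a half-plane, relations such as (\ref{Wq}) go back to Strelitz \cite{Str}, and densities of exceptional sets in Strelitz's theory have been studied by Dubei and Skaskiv \cite{DS}.

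Throughout the proofs $s=\log r$, and $c$, $C$ denote positive constants which may change from line to line. Near $r=1$ the measure $dr/(1-r)$ is comparable to $ds/|s|$, and $1-r\le|s|\sim1-r$.

\section{A growth lemma}

Let $\Phi$ be convex on $(-\infty,0)$. For $|t|\le h\le|s|/2$, convexity gives
\begin{equation}\label{cvx}
0\le\Phi(s+t)-\Phi(s)-t\Phi'(s)\le\Delta_\Phi(s,h)\le h\left(\Phi'(s+h)-\Phi'(s-h)\right).
\end{equation}
Moreover, $\Delta_\Phi(s,h)$ is a non-decreasing convex function of $h\ge0$ which vanishes at $0$. It equals $1$ at $h=\sigma_\Phi(s)$, except possibly when $\sigma_\Phi(s)=|s|/2$.

\begin{lem}\label{stable}
If $\Phi$ and $\Psi$ are convex and $|\Phi-\Psi|\le K$ on $[3s/2,s/2]$, then
$$
\sigma_\Psi(s)\ge\frac{\sigma_\Phi(s)}{1+4K},\qquad|\Psi'(s)-\Phi'(s)|\le\frac{1+2K}{\sigma_\Phi(s)}.
$$
\end{lem}
\begin{pf}
Let $h=\sigma_\Phi(s)$. Then $\Delta_\Psi(s,h)\le1+4K$, and the first inequality follows from convexity in $h$. For the second, $\Psi'(s)$ lies between the difference quotients of $\Psi$ on $[s-h,s]$ and $[s,s+h]$. By (\ref{cvx}), each of these differs from $\Phi'(s)$ by at most $(1+2K)/h$.
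\end{pf}

The following lemma of Borel type takes the place of \cite[Lemma 2.1]{Berg}, and needs no regularity assumptions.

\begin{lem}\label{growth}
Let $X:(-\infty,0)\to[0,\infty)$ be non-decreasing, with $X\ge X_0>0$ on a set $S\subseteq[-1,0)$. Suppose that to each $s\in S$ correspond $h(s)\in(0,|s|/2]$ and $\eta(s)\in(0,X(s)]$ with
$$
X(s+h(s))-X(s-h(s))\ge\eta(s).
$$
Then there is a countable set $S'\subseteq S$ such that the intervals $[s-5h(s),s+5h(s)]$, $s\in S'$, cover $S$, and
$$
\sum_{s\in S'}\eta(s)\,\theta(X(s))\le3\int_{X_0/3}^\infty\theta(t)\,dt
$$
for every non-increasing function $\theta:(0,\infty)\to[0,\infty)$.
\end{lem}
\begin{pf}
Vitali's covering lemma gives $S'$ with the covering property, such that the intervals $[s-h(s),s+h(s)]$, $s\in S'$, are pairwise disjoint. The open intervals $(X(s-h(s)),X(s+h(s)))$, $s\in S'$, are then also disjoint. Each contains an interval $J_s$ of length $\eta(s)/2$ with $X(s)$ as an end-point. For $t\in J_s$ we have $X_0/2\le t\le3X(s)/2$, and so $\eta(s)\theta(X(s))\le2\int_{J_s}\theta(2t/3)\,dt$. Summation gives the result.
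\end{pf}

\section{Proof of Theorem \ref{thm1}}

The first lemma rests, as do the corresponding steps in \cite{BRS,LR}, on the fact that a hole in the tract carries Riesz mass at least $1$.

\begin{lem}\label{local}
Let $V\ge0$ be continuous and subharmonic on $\D$, and suppose that $V=\log|F|$ on $W=\{z:V(z)>0\}$, where $F$ is analytic on $W$. Let $H\ge V$ be harmonic on $\D$, with $\kappa=H(0)-V(0)<H(0)/10$. Then $D(0,e^{-\kappa}/8)\subseteq W$, and
$$
|\nabla(H-V)|\le C(e^\kappa-1)\quad\hbox{on}\quad D(0,e^{-\kappa}/16),
$$
where $C$ is absolute.
\end{lem}
\begin{pf}
The function $p=H-V$ is non-negative and superharmonic, and so has a Riesz representation
$$
p(z)=u(z)+\int\Gamma(z,\xi)\,d\mu(\xi),\qquad\Gamma(z,\xi)=\log\left|\frac{1-\bar\xi z}{z-\xi}\right|.
$$
Here $u\ge0$ is harmonic, and the Riesz measure $\mu$ of $V$ is carried by $\D\setminus W$. In particular
\begin{equation}\label{kappa}
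\kappa=u(0)+\int\log\frac1{|\xi|}\,d\mu(\xi).
\end{equation}
Since $V(0)>0$, the distance $d$ from $0$ to $\C\setminus W$ is positive. Suppose that $d\le1/8$. Then
\begin{equation}\label{avg}
\frac1d\int_d^{2d}\Gamma(t,y)\,dt\le6\log\frac1y\qquad(0<y<1).
\end{equation}
Indeed, if $y\ge4d$ then Harnack's inequality on $D(0,y)$ gives $\Gamma(t,y)\le3\log(1/y)$. If $y<4d\le1/2$ then $\Gamma(t,y)\le\log(1/|t-y|)$, and the mean in (\ref{avg}) is at most $\log(2e/d)\le\log(8e/y)\le6\log(1/y)$.

Now $\Gamma(z,\xi)\le\Gamma(|z|,|\xi|)$, and $u(z)\le3u(0)$ for $|z|\le1/4$. Hence (\ref{kappa}) and (\ref{avg}) yield $t\in(d,2d)$ such that $p\le6\kappa$ on $|z|=t$. On this circle $H\ge3H(0)/5>6\kappa$, by Harnack's inequality, and so the circle lies in $W$. But $V$ vanishes somewhere in $D(0,t)$. It is therefore not harmonic there, by the minimum principle, and
$$
0<\mu(D(0,t))=\frac1{2\pi}\int_{|z|=t}\frac{\partial V}{\partial n}\,|dz|=\frac1{2\pi}\int_{|z|=t}d\arg F.
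$$
The last quantity is an integer, and so is at least $1$. Thus (\ref{kappa}) gives $\kappa\ge\log(1/t)$, that is, $2d>e^{-\kappa}$. It follows that $d\ge e^{-\kappa}/8$ in all cases.

Finally, let $|z|<e^{-\kappa}/16$ and $e^{-\kappa}/8\le|\xi|<1$. Since $(e^y-1)/y$ increases with $y$,
$$
|\nabla_z\Gamma(z,\xi)|=\frac{1-|\xi|^2}{|z-\xi|\,|1-\bar\xi z|}\le5\left(\frac1{|\xi|}-1\right)\le\frac{40\,e^\kappa}{1+\kappa}\log\frac1{|\xi|}.
$$
Also $|\nabla u(z)|\le Cu(0)$. Hence (\ref{kappa}) gives $|\nabla p(z)|\le C\kappa e^\kappa/(1+\kappa)\le C(e^\kappa-1)$.
\end{pf}

\begin{lem}\label{glem}
With the hypotheses of Theorem \ref{thm1}, let $\Phi(s)=B(e^s)$, let $0<h\le\sigma(r)$ and put $\phi=\Delta_\Phi(s,h)$. If $|w|<e^{-\lambda}h/44$ then $z=\zeta e^w$ lies in $U$ and
\begin{equation}\label{gest}
\left|\frac{zf'(z)}{f(z)}-a(r)\right|\le C\,\frac{e^{\lambda+\phi}-1}h,
\end{equation}
where $C$ is absolute.
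\end{lem}
\begin{pf}
For $\xi\in\D$ set
$$
V(\xi)=v(\zeta e^{h\xi}),\qquad H(\xi)=B(r)+a(r)h\,{\rm Re}\,\xi+\phi.
$$
Then $V\le H$, by (\ref{cvx}). Since $\phi\le1$ and $B(r)>20$,
$$
\kappa=H(0)-V(0)=\lambda+\phi<B(r)/10\le H(0)/10.
$$
Apply Lemma \ref{local} with $F(\xi)=f(\zeta e^{h\xi})/R$. On $W$ the quantity $|\nabla(H-V)|$ equals $h|zf'(z)/f(z)-a(r)|$, where $z=\zeta e^{h\xi}$. As $16e<44$, the lemma follows.
\end{pf}

To prove Theorem \ref{thm1}, take $h=\sigma(r)$ and regard $L_q=z^qf^{(q)}(z)/f(z)$ as a function of $w=\log(z/\zeta)$. Write $a=a(r)$ and $e_q=L_q-a^q$. By Lemma \ref{glem}, $|e_1|\le C/\tau$ for $|w|<\tau/44$. If $|z-\zeta|<\tau/100$ then $|w|\le3|z-\zeta|/2<\tau/66$. Thus $z\in U$, and integration of $e_1$ with respect to $w$ gives (\ref{est0}).

Next, $L_{q+1}=(L_1-q)L_q+dL_q/dw$, and so
$$
e_{q+1}=ae_q+(e_1-q)(a^q+e_q)+\frac{de_q}{dw}.
$$
Since $\tau\le1$, induction and Cauchy's estimate show that
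$$
|e_q|\le C_q\tau^{-1}(a+1/\tau)^{q-1}\quad\hbox{for}\quad|w|<(1+2^{-q})\tau/66.
$$
This proves (\ref{estq}).
\hfill$\Box$

\section{Functions of prescribed growth: proof of Theorem \ref{thm2}}

If $f\in\mathcal F(\Phi)$ then Lemma \ref{stable} gives
\begin{equation}\label{compare}
\sigma(r)\asymp\sigma_\Phi(s),\qquad a(r)=\Phi'(s)+O(1/\sigma_\Phi(s))
\end{equation}
as $r\to1-$. Sufficiency in (i) and (ii) therefore follows from Theorem \ref{thm1}.

All the examples in this paper are unbounded analytic functions $f(z)=\sum f_mz^m$ with $f_m\ge0$. For these, take $R=1$ and let $U$ be the tract containing the points of $(0,1)$ close to $1$. Then, for $r$ close to $1$, we may take $z_r=r$, and $B(r)=\log f(r)$. With $\pi_m=f_mr^m/f(r)$ we have $a(r)=\sum m\pi_m$ and, for any indices $j$ and $k$,
\begin{equation}\label{var}
\begin{split}
\frac{r^2f''(r)}{f(r)}&=a(r)^2-a(r)+\frac{da}{ds},\\
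\frac{da}{ds}&=\sum_m(m-a(r))^2\pi_m\ge\frac{(k-j)^2}2\min\{\pi_j,\pi_k\}.
\end{split}
\end{equation}

\begin{lem}\label{lac}
Let $0\le n_0<n_1<\cdots$ be integers, put $d_k=n_k-n_{k-1}$, and let $s_1<s_2<\cdots$ tend to $0$, with
\begin{equation}\label{sep}
(s_{k+1}-s_k)\min\{d_k,d_{k+1}\}\ge10\qquad(k\ge1).
\end{equation}
Let $\Lambda_0(w)=c_0+n_0w$ with $c_0$ real, and set
$$
\Lambda_k(w)=\Lambda_{k-1}(w)+d_k(w-s_k),\qquad P(s)=\max_k\Lambda_k(s),\qquad f(e^w)=\sum_{k\ge0}e^{\Lambda_k(w)}.
$$
Then $f$ is analytic and unbounded in $\D$, with non-negative coefficients, and
\begin{equation}\label{fP}
P(s)\le\log f(e^s)\le P(s)+\log4\qquad(s<0).
\end{equation}
If $k\ge2$ and $|z|=e^s<1$, then $f$ has a zero within distance $|s-s_k|+5/d_k$ of $z$.
\end{lem}
\begin{pf}
On $[s_k,s_{k+1}]$, where $s_0=-\infty$ for the moment, we have $P=\Lambda_k$. On this interval (\ref{sep}) gives $\Lambda_j-\Lambda_{j+1}\ge10$ for $j\ge k+1$, and $\Lambda_j-\Lambda_{j-1}\ge10$ for $1\le j\le k-1$. This proves convergence and (\ref{fP}). Also $P(s_{k+1})-P(s_k)\ge10$ for $k\ge1$, so that $f$ is unbounded.

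Now let $k\ge2$ and $|s-s_k|\le1/d_k$. By (\ref{sep}), both $\Lambda_k(s)-\Lambda_{k+1}(s)$ and $\Lambda_{k-1}(s)-\Lambda_{k-2}(s)$ are at least $9$, and the subsequent differences on either side are at least $10$. Hence
$$
\left|f(e^w)e^{-\Lambda_{k-1}(w)}-1-e^{d_k(w-s_k)}\right|<10^{-3}\quad\hbox{for}\quad|{\rm Re}\,w-s_k|\le1/d_k.
$$
Since $|e^t-1|\ge3-e$ for $|t|=1$, Rouch\'e's theorem gives a zero of $f(e^w)$ within $1/d_k$ of each point $s_k+(2j+1)\pi i/d_k$, $j\in\mathbb Z$. The last assertion follows, because the exponential does not increase distances in the left half-plane.
\end{pf}

\noindent\textit{Proof of (iii).} The exponents will be chosen by means of supporting lines, as in the work of Abakumov and Doubtsov \cite{AD} on radial weights. Put $s_0=-1$. Given $s_k<0$, let $Y_k$ be the line through $(s_k,\Phi(s_k)-10)$ with slope
$$
p_k=\min_{s_k<s<0}\frac{\Phi(s)-\Phi(s_k)+10}{s-s_k}>0.
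$$
The convex function $\Phi-Y_k$ equals $10$ at $s_k$, decreases to a minimum value $0$, and then tends to infinity. Let $s_{k+1}\in(s_k,0)$ be the point at which it returns to $10$. With $\gamma_k=10/(s_{k+1}-s_k)\ge10$, convexity gives
$$
\Phi'(s_k)+\gamma_k\le p_k\le\Phi'(s_{k+1})-\gamma_k.
$$
Hence $\Phi'(s_k)\to\infty$, and so $s_k\to0$. Let $n_k=\lceil p_k\rceil$. Then $d_k\ge\gamma_k+\gamma_{k-1}-1$, so that (\ref{sep}) holds and $d_k\to\infty$.

Let $f_0$ be the function given by Lemma \ref{lac}, with $c_0$ chosen so that $P(-1)=\Phi(-1)$. The lines $Y_k$ join up to form a polygon lying between $\Phi-10$ and $\Phi$, and the slope of $P$ exceeds that of this polygon by an amount in $[0,1)$. Therefore $0\le P-\Phi\le11$ on $[-1,0)$, and $f_0\in\mathcal F(\Phi)$.

Let $|z|=e^s$ with $s$ close to $0$, and put
$$
\omega=\inf_{k\ge2}\left(|s-s_k|+1/d_k\right),\qquad h=\omega/3.
$$
Then $0<\omega\le|s|$, and $f_0$ has a zero in $D(z,6\omega)$. Moreover,
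$$
\Delta_P(s,h)=\sum_{k\ge2}d_k\max\{h-|s-s_k|,0\}.
$$
If $|s-s_k|<h$ then $1/d_k>2h$, and so $|s_{k\pm1}-s_k|>20h$ by (\ref{sep}). The sum thus has at most one non-zero term, and this is less than $1/2$. Hence $\sigma_P(s)\ge\omega/3$, and Lemma \ref{stable} gives $\sigma_\Phi(s)\ge\omega/135$. This proves (iii).
\hfill$\Box$
\vspace{.1in}

\noindent\textit{Proof of necessity in (i) and (ii).} Suppose that the stated condition fails. Then there are $r_n\in G$ tending to $1$ such that, with $x_n=\log r_n$ and $h_n=\sigma_\Phi(x_n)$, we have $\varepsilon(r_n)\ge ch_n$ in case (i), and $h_n\Phi'(x_n)\le C$ in case (ii).

Write $x=x_n$ and $h=h_n$. There exists $p\ge\Phi'(x-h)$ such that the lines through $(x,\Phi(x))$ with slopes $p$ and $p+1/(2h)$ both lie below $\Phi+1$ on $(-\infty,0)$. To see this, consider the non-negative convex function $\chi(t)=\Phi(x+t)-\Phi(x)-t\Phi'(x)$. If $h=|x|/2$ or $\chi(h)\ge1/2$, then $t/(2h)\le\chi(t)+1$ for all $t<|x|$, and $p=\Phi'(x)$ will do. Otherwise $\chi(h)+\chi(-h)=1$, so that $\chi(-h)>1/2$. In this case $-t/(2h)\le\chi(t)+1$ for all $t<|x|$, and we may take
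$$
p=\Phi'(x)-\frac1{2h}\ge\frac{\Phi(x)-\Phi(x-h)}h\ge\Phi'(x-h).
$$

Round the two slopes up to integers $j_n$ and $k_n$. Then $j_n\to\infty$ and $(k_n-j_n)h_n\to1/2$. For large $n$ the polynomial
$$
g_n(z)=e^{\Phi(x_n)}\left((z/r_n)^{j_n}+(z/r_n)^{k_n}\right)
$$
satisfies $g_n(e^s)\le2e^{\Phi(s)+2}$ for all $s<0$. Since $j_n\to\infty$, it follows that $g_n\to0$ locally uniformly in $\D$. On the other hand each $g_n$ is bounded, while $\Phi(s)\to\infty$. After passing to a subsequence, there are therefore pairwise disjoint intervals $J_n$ such that $g_n(e^s)\le2^{-n}e^{\Phi(s)}$ for $s\notin J_n$. Thus $f=f_0+\sum g_n$ is analytic and belongs to $\mathcal F(\Phi)$. At $r=r_n$ the weights $\pi_{j_n}$ and $\pi_{k_n}$ of $f$ are at least some constant $c_1>0$.

In case (i) let $\theta_n=c_2h_n$, where $c_2>0$ is small and fixed. Then $r_ne^{i\theta_n}$ lies in $D(r_n,\varepsilon(r_n))$, but
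$$
\frac{|f(r_ne^{i\theta_n})|}{f(r_n)}\le1-2c_1+2c_1\left|\cos\frac{(k_n-j_n)\theta_n}2\right|\to1-2c_1\left(1-\cos\frac{c_2}4\right)<1,
$$
and so (\ref{W0}) fails. In case (ii), (\ref{compare}) gives $a(r_n)\le C/h_n$. Hence $da/ds\ge c\,a(r_n)^2$ at $r_n$, by (\ref{var}), and (\ref{Wq}) fails for $q=2$.
\hfill$\Box$

\section{Proof of Theorem \ref{thm3}}

Let $\Phi(s)=B(e^s)$, and note that $a(r)$, $Q(r)$ and $\ell(t)$ all tend to infinity.

\begin{lem}\label{exset}
For each positive integer $N$ there is a set $E_N$ of finite logarithmic measure such that, for $r\notin E_N$,
\begin{equation}\label{good}
\sigma(r)\ge N\max\{\varepsilon(r),\varepsilon^*(r)\},\qquad\frac{\Delta_\Phi(s,N\varepsilon(r))}{N\varepsilon(r)}\le\frac{a(r)}N.
\end{equation}
\end{lem}
\begin{pf}
It is enough to consider $s$ close to $0$. Lemma \ref{growth} will be applied twice, each time with $h(s)\le|s|/10$, so that the interval $[s-5h(s),s+5h(s)]$ has measure at most $20h(s)/|s|$ with respect to $dx/|x|$.

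First take $X=\Phi'$ and, with $a=a(r)$, put
$$
h=N\varepsilon(r),\qquad\eta=\frac1N\min\left\{a,\frac1h\right\}.
$$
By (\ref{epsdef}), $h/|s|\le N/\ell(a)$ and $h^2/|s|\le N^2/(a\ell(a))$, and therefore $h/|s|\le N^3\eta/(a\ell(a))$. Lemma \ref{growth} with $\theta(t)=1/(t\ell(t))$ now shows that the radii for which $\Phi'(s+h)-\Phi'(s-h)\ge\eta$ form a set of finite logarithmic measure. For the other radii, (\ref{cvx}) gives $\Delta_\Phi(s,h)\le h\eta\le\min\{1,ha/N\}$. This proves the assertions concerning $\varepsilon(r)$.

Next take $X(s)=\Phi(s)+|s|\Phi'(s)=Q(r)$. For $x<y<0$ the inequality $\Phi(y)-\Phi(x)\ge(y-x)\Phi'(x)$ gives
\begin{equation}\label{Qmon}
X(y)-X(x)\ge|y|\left(\Phi'(y)-\Phi'(x)\right)\ge0.
\end{equation}
With $Q=Q(r)$, put
$$
m=\min\left\{Q,\sqrt{Q\ell(Q)}\right\},\qquad h=\frac{N|s|}m\ge N\varepsilon^*(r),\qquad\eta=\frac m{2N}.
$$
If $\sigma(r)<h$ then $\Delta_\Phi(s,h)>1$, and so (\ref{cvx}) and (\ref{Qmon}) yield
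$$
X(s+h)-X(s-h)\ge\frac{|s|}{2h}=\eta.
$$
Since $h/|s|=2N^2\eta/m^2$, Lemma \ref{growth} with $\theta(t)=\max\{t^{-2},1/(t\ell(t))\}$ shows that these radii also form a set of finite logarithmic measure.
\end{pf}

Choose $r_N$ increasing to $1$ so that $E_N\cap[r_N,1)$ has logarithmic measure less than $2^{-N}$, and let $E$ be the union of these sets. Then (\ref{good}) holds for $r\in[r_N,1)\setminus E$. Thus $\varepsilon(r)+\varepsilon^*(r)=o(\sigma(r))$ as $r\to1-$ outside $E$, and (\ref{W0}) holds on both discs by Theorem \ref{thm1}.

Next apply Lemma \ref{glem} with $\zeta=z_r$, $\lambda=0$ and $h=N\varepsilon(r)$, where $N\ge66$. Since $e^\phi-1\le2\phi$ for $0\le\phi\le1$, (\ref{gest}) and (\ref{good}) give
$$
\left|\frac{zf'(z)}{f(z)}-a(r)\right|\le\frac{Ca(r)}N\quad\hbox{on}\quad D(z_r,\varepsilon(r)),
$$
for $r\notin E$ close to $1$, with $C$ absolute. This proves (\ref{W1}). Finally, if $(1-r)a(r)\ge\ell(a(r))$ then $a(r)\varepsilon(r)\ge1$. Hence $a(r)\sigma(r)\to\infty$ for such $r\notin E$, and the last assertion follows from (\ref{estq}).
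\hfill$\Box$

\section{Proof of Theorem \ref{thm4}}

\noindent\textit{Proof of (i) and (ii).} Since $\sum1/\ell(2^{j+4})$ diverges, there are positive numbers $\nu_j=o(1/\ell(2^{j+4}))$ with $\sum\nu_j=\infty$. Put $\mu_j=\max\{\nu_j,j^{-2}\}$ and $J=\{j:\nu_j\ge j^{-2}\}$. Then $\mu_j\to0$ and $\sum_{j\in J}\mu_j=\infty$. Suppose that positive numbers $t_j$ and $N_j$ are given, for $j\ge j_0$, with
\begin{equation}\label{param}
t_j\to0,\qquad(1+\mu_{j+1})t_{j+1}\le t_j,\qquad N_{j+1}\ge2N_j,\qquad\mu_jt_jN_j\to\infty.
\end{equation}
Let $\Phi$ be the $C^1$ function which vanishes near $-\infty$ and has $\Phi''=N_j/(\mu_jt_j)$ on $I_j=[-(1+\mu_j)t_j,-t_j]$, with $\Phi''=0$ elsewhere. For large $j$,
\begin{equation}\label{Phib}
\Phi(-t_j/2)\ge\frac{t_jN_j}2,\qquad\Phi(-t_j)\le2\sum_{i\le j}t_iN_i+O(1),\qquad\Phi'(-t_j)\le2N_j.
\end{equation}
In particular $\Phi$ is a growth function. Let $f$ be given by Theorem \ref{thm2}(iii), and let $G$ consist of those $r$ for which $s$ lies in the middle half of $I_j$ for some large $j\in J$. Then $G$ has infinite logarithmic measure.

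For such $r$ we have $1-r\sim t_j$. Put $h_j=\sqrt{\mu_jt_j/N_j}$. By (\ref{param}), $h_j=o(\mu_jt_j)$ and $1/h_j=o(N_j)$. It follows that $\sigma_\Phi(s)=h_j$, and then that $a(r)\le3N_j$, by (\ref{compare}). Moreover, $f$ has a zero in $D(z_r,1000h_j)$. It therefore suffices to make $h_j=o(\varepsilon(r))$ in (i), and $h_j=o(\varepsilon^*(r))$ in (ii).

For (i) take $N_j=2^j$, and
$$
t_j=j^32^{-j},\qquad t_j=2^{-j/(1+\rho)}\qquad\hbox{or}\qquad t_j=\prod_{i\le j}(1+\mu_i)^{-1},
$$
according as $\rho=0$, $0<\rho<\infty$ or $\rho=\infty$. In the last case $t_j\to0$ and $\log t_j=o(j)$. In each case (\ref{param}) holds if $j_0$ is large, and (\ref{Phib}) shows that $f$ has order $\rho$. For $r\in G$ we have $\mu_j\ell(a(r))\le\nu_j\ell(2^{j+4})\to0$, and so
$$
h_j=o(\mu_jt_j)=o\left(\frac{1-r}{\ell(a(r))}\right),\qquad h_j^2=\frac{\mu_jt_j}{N_j}=o\left(\frac{1-r}{a(r)\ell(a(r))}\right),
$$
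as required.

For (ii) take any sequence with $0<t_{j+1}\le t_j/2$, and $N_j=2^j/t_j$. Then (\ref{param}) holds for large $j_0$, and $B(r)\le2^{j+2}+O(1)$ for $s\le-t_j$. Hence $B$ grows as slowly as desired if $t_j$ decreases rapidly enough. For $r\in G$,
$$
Q(r)\le2^{j+2}+O(1)+6t_jN_j\le2^{j+4},
$$
and so $h_j^2=\nu_jt_j^22^{-j}=o(\varepsilon^*(r)^2)$.
\hfill$\Box$
\vspace{.1in}

\noindent\textit{Proof of (iii).} Put
$$
n_k=2^{2^k},\qquad m_k=10\min\left\{4^k,\max\{2^k,\ell(n_k)\}\right\},\qquad s_k=-\frac{m_k}{n_k}.
$$
Divergence of the integral gives $\sum2^k/\ell(n_k)=\infty$. Hence $\sum_{k\in K}2^k/m_k=\infty$, where $K=\{k:\ell(n_k)\le4^k\}$. As $k\to\infty$ we have $d_k\sim n_k$ and $s_{k+1}/s_k\to0$, so that
$$
d_k(s_{k+1}-s_k)\sim m_k,\qquad d_{k+1}(s_{k+1}-s_k)\sim m_kn_{k+1}^{1/2}.
$$
Thus Lemma \ref{lac} applies, after finitely many $k$ have been discarded. Let $f$ be the resulting function, and let $G$ be the set of $r$ with
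$$
n_k^{-1/3}\le e^{d_k(s-s_k)}\le n_k^{-1/4}
$$
for some large $k\in K$. These $s$ fill an interval of length at least $c2^k/n_k$, on which $m_k/n_k\le|s|\le2m_k/n_k$. Hence $G$ has infinite logarithmic measure.

For such $s$ we have $\Lambda_{k-1}(s)-\Lambda_{k-2}(s)\sim m_{k-1}\to\infty$, while $\Lambda_j(s)-\Lambda_k(s)\le-n_j^{1/2}$ for $j>k$. Let $z=e^w$ with ${\rm Re}\,w=s$, and put $u=e^{d_k(w-s_k)}$. Since $u\to0$ and $n_{k-1}=o(n_k|u|)$, it follows that
$$
f(z)\sim e^{\Lambda_{k-1}(w)},\qquad\frac{zf'(z)}{f(z)}=O(n_{k-1})+(1+o(1))n_ku\sim n_ku.
$$
In particular $a(r)\sim n_k|u|\le n_k^{3/4}$. This gives $(1-r)a(r)^{5/4}\to0$, and
$$
\varepsilon(r)=\frac{1-r}{\ell(a(r))}\ge\frac{m_k}{2n_k\ell(n_k)}\ge\frac5{n_k}.
$$
The point $z=re^{\pi i/d_k}$ therefore lies in $D(r,\varepsilon(r))$, and there $zf'(z)/f(z)\sim-a(r)$.
\hfill$\Box$

\section{Higher derivatives: proof of Theorem \ref{thm5}}

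The theorem depends on the following estimate, which requires no growth hypothesis.

\begin{lem}\label{badset}
Let $T\ge1$ and $3/4\le r_0<1$, with $a(r_0)>0$. Then the set of $r\in[r_0,1)$ for which $a(r)\sigma(r)<T$ has linear measure at most $92T^2/a(r_0)$.
\end{lem}
\begin{pf}
It suffices to estimate the measure of the corresponding set of $s$. Let $\Phi(s)=B(e^s)$ and $h=T/a(r)$. Those $s$ with $|s|<2h$ lie in an interval of length $2T/a(r_0)$. For the others, $\sigma(r)<h$ and (\ref{cvx}) give
$$
\Phi'(s+h)-\Phi'(s-h)\ge\eta=a(r)/T.
$$
Since $h=T^2\eta/a(r)^2$, Lemma \ref{growth} with $X=\Phi'$ and $\theta(t)=t^{-2}$ covers them by intervals of total length at most $90T^2/a(r_0)$.
\end{pf}

Assume (\ref{limsup}), and choose $r_n\ge3/4$ with $(1-r_n)a(r_n)\ge n^3$ and $1-r_{n+1}\le(1-r_n)/(n+1)$. Let $G$ be the union of the sets $\{r\in[r_n,r_{n+1}):a(r)\sigma(r)\ge n\}$. By Lemma \ref{badset}, $[r_n,1)\setminus G$ has measure at most $93(1-r_n)/n$. Thus $G$ has upper density $1$, and its logarithmic measure is at least $\log(n/93)$ for every $n$.

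For the remaining assertions put $r_k=1-2^{-k}$ and $b_k=2^{-k}a(r_k)$. Given $T_k\to\infty$, let $G$ be the union of the sets $\{r\in[r_k,r_{k+1}):a(r)\sigma(r)\ge T_k\}$. For large $k$, the part of $[r_k,r_{k+1})$ outside $G$ has measure at most $92\cdot2^{-k}T_k^2/b_k$. If $b_k\to\infty$, the choice $T_k=b_k^{1/4}$ gives density $1$. If (\ref{aint}) holds then $\sum1/b_k$ converges, since the integral over $[r_{k-1},r_k]$ is at least $1/(2b_k)$. In this case choose $T_k\to\infty$ so that $\sum T_k^2/b_k$ converges; the complement of $G$ then has finite logarithmic measure. In each case (\ref{W1}) and (\ref{Wq}) follow from (\ref{estq}).
\hfill$\Box$

\section{The case of slow growth}\label{slow}

It was observed in \cite{LR} that (\ref{Wq}) fails for $f(z)=(1-z)^{-\gamma}$. The same phenomenon occurs for every growth not covered by (\ref{limsup}), and (\ref{aint}) is also best possible.

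\begin{thm}\label{thm6}
(i) Let $\Phi$ be a growth function such that $|s|\Phi'(s)$ is bounded as $s\to0-$. Then $\mathcal F(\Phi)$ contains a zero-free analytic function $f$ satisfying
\begin{equation}\label{fail}
\frac{z_r^2f''(z_r)}{f(z_r)}\ge(1+c)\,a(r)^2
\end{equation}
for some $c>0$ and all $r$ close to $1$.

(ii) Let $A$ be positive and non-decreasing on $[0,1)$, with
$$
\int_0^1\frac{dr}{(1-r)^2A(r)}=\infty.
$$
Then there is an unbounded analytic function $f$ on $\D$, with $a(r)\ge A(r)$ for $r$ close to $1$, such that (\ref{fail}) holds on a set of infinite logarithmic measure.
\end{thm}
\begin{pf}
In (i) the numbers $c_k=\Phi(-2^{-k})-\Phi(-2^{1-k})$, $k\ge1$, lie in a bounded interval $[0,K]$. Put $f(z)=\exp\left(\sum_{k\ge1}c_kz^{2^k}\right)$. For $2^{-j}\le|s|\le2^{1-j}$,
$$
\left|\log f(e^s)-\sum_{k\le j}c_k\right|\le K\sum_{k\le j}2^k|s|+K\sum_{k>j}\exp(-2^{k-j})\le5K,
$$
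and so $f\in\mathcal F(\Phi)$. With $u_k=c_kr^{2^k}\le K$,
$$
a(r)^2=\Big(\sum_k2^ku_k\Big)^2\le2\sum_k2^ku_k\sum_{i\le k}2^iu_i\le4K\sum_k4^ku_k=4K\frac{da}{ds}.
$$
Hence (\ref{fail}) follows from (\ref{var}).

For (ii), let $\tau_k$ be the supremum of those $t\in(0,1]$ with $A(e^{-t})>2^k$, or $0$ if there are none. Then $\tau_k$ is non-increasing and tends to $0$, and
\begin{equation}\label{taudiv}
\sum_k\frac1{2^k\tau_k+1}=\infty.
\end{equation}
For otherwise every $\tau_k$ is positive and $\sum1/(2^k\tau_k)$ converges. The integral of $1/(s^2A(e^s))$ over $(-\tau_k,-\tau_{k+1})$ is at most $1/(2^k\tau_{k+1})$, and so this contradicts the hypothesis on $A$.

Apply Lemma \ref{lac} with $n_k=2^{k+3}$, $d_k=2^{k+2}$ and $s_k=-\tau_k-5\cdot2^{-k}$, which satisfy (\ref{sep}). For large $k$, convexity, (\ref{sep}) and (\ref{fP}) give
$$
2^{k+1}\le n_{k-1}-\frac{\log4}{s_k-s_{k-1}}\le a(e^{s_k})\le n_k+\frac{\log4}{s_{k+1}-s_k}\le2^{k+4}.
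$$
Thus $A(r)\le2^{k+1}\le a(r)$ for $s_k\le s\le s_{k+1}$. If $|s-s_k|\le1/d_k$ then $a(r)\le8d_k$, and the weights $\pi_{n_{k-1}}$ and $\pi_{n_k}$ are at least $1/(4e)$, by (\ref{fP}). Hence (\ref{var}) gives (\ref{fail}) for these $s$. They form an interval whose measure with respect to $ds/|s|$ is at least $c/(2^k\tau_k+1)$, and (\ref{taudiv}) completes the proof.
\end{pf}

\end{document}
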